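\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K_{r,R}}
\newcommand{\F}{\mathcal F}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\dH}{\mathsf d_{\mathsf H}}
\newcommand{\dN}{\mathsf d_{\Delta}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal estimation of convex supports when the noise is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a convex body in $\R^d$ from $n$ random points drawn inside it, each displaced by an independent error. For a nonparametric class of ordinary smooth errors, which contains the multivariate Laplace law, we determine the minimax risk up to constant factors, uniformly from the noiseless case to a fixed noise level. If the errors are symmetric and their characteristic function decays like $|t|^{-\beta}$, the rate is $n^{-1/(d+2\beta)}$ in Hausdorff distance. In Nikodym distance it is $n^{-2/(d+1+4\beta)}$ for $\beta<1/2$, $(n\ln n)^{-2/(d+3)}$ for $\beta=1/2$, and $n^{-2/(d+2+2\beta)}$ for $\beta>1/2$.

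We also show that knowing the error law does not improve these rates. The lower bounds hold for a known law and uniform points. The estimators that attain them are explicit, use neither the shape, the scale nor the exponent $\beta$ of the errors, need no auxiliary sample, and allow the points to have an unknown density.
\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Without measurement errors, the estimation of a convex support is well understood. The convex hull of $n$ uniform points has Nikodym risk $O(n^{-2/(d+1)})$, which is the minimax rate \cite{KT,MT}, and Hausdorff error $O((\ln n/n)^{1/d})$ \cite{DW}. Much less is known when the points are observed with additive errors. Brunel, Klusowski and Yang \cite{BKY} treat Gaussian errors, for which they obtain logarithmic upper and lower bounds of different orders, and they give an upper bound for errors that are uniform in a ball. They observe that their method carries over to other error laws, as long as these are known. This raises two questions. How does the optimal rate depend on the error law? And does that law have to be known?

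For a known law, supports and related sets are estimated by deconvolution in \cite{Meister,GPVW,LM}. The work closest to ours is that of Goldenshluger and Zeevi \cite{GZ}, who estimate the support function of a planar convex set from an image with a known blur and white noise, at nearly optimal rates. On the real line, the optimal rate for locating a jump of a density under known ordinary smooth errors was found by Neumann \cite{Neumann}, and it changes form at $\beta=1/2$; see also \cite{GTZ}. For an unknown law, Kneip, Simar and Van Keilegom \cite{KSV} estimate a frontier under normal errors of unknown variance. Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL} estimate general supports when the error splits into two independent blocks. The rates in these last two works are logarithmic. To our knowledge, for convex bodies in dimension $d\ge2$ under ordinary smooth errors, the minimax rates have not been determined even for a known law, and no polynomial rate is available for an unknown one.

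We answer both questions for errors whose characteristic function decays regularly, in the sense of Assumption~\ref{A:noise} below. Two explicit equations give the minimax rates in the Hausdorff and Nikodym distances. The Hausdorff rate is attained without knowledge of the error law. So is the Nikodym rate when the law is symmetric, and we show that symmetry cannot be dropped there.

We never divide by the characteristic function of the noise. Instead we pass the data through a band-pass filter. Whatever the noise, the output is large near the boundary of the body and small far outside it. If the noise is symmetric, the output also changes sign on the boundary, up to a bias that is controlled by the curvature. Zero crossings and coarse-to-fine tracking are classical ideas in edge detection \cite{MH,Bergholm}, and windows of length $\delta$ and width $\delta^2$ are familiar from curvelets \cite{CD}. The main work here is to make these devices exactly rate optimal for arbitrary convex bodies, when one does not know which frequencies are informative.

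\subsection{Notation}

The dimension $d\ge2$ is fixed. We write $|\cdot|$ for both the Euclidean norm and the volume, $B(x,s)$ for a closed ball and $\Sd$ for the unit sphere. The support function of a convex set $G$ is $h_G$. The Hausdorff distance is $\dH$, and the Nikodym distance is $\dN(G,G')=|G\triangle G'|$. We put $\F[g](t)=\int e^{i\ip tx}g(x)\,dx$, and $H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$ for two densities.

The letters $c,C$ denote positive constants. They, and the constants implied by $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$, depend only on $d$ and on the numbers $r,R,L,A$ introduced below, unless we say otherwise.

\subsection{Model and outline}

We observe
\[
Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,
\]
where $n\ge2$, the $X_j$ have density $f$, the $\varepsilon_j$ have characteristic function $\varphi$, and all these variables are independent. Fix $r>0$ and $R\ge2r$. As in \cite{BKY}, $\K$ is the class of convex bodies that lie in $B(0,R)$ and contain some ball of radius $r$.

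\begin{assumption}\label{A:signal}
For some $G\in\K$, the density $f$ vanishes outside $G$ and satisfies $L^{-1}\le f\le L$ on $G$.
\end{assumption}

We take $L$ large enough for all uniform densities on bodies of $\K$ to qualify.

\begin{assumption}\label{A:noise}
The function $\varphi$ has no zeros, is of class $C^{d+2}$ away from the origin, and satisfies
\begin{align}
|\varphi(t')|&\le A|\varphi(t)| &&\text{for } |t'|\ge|t|,\notag\\
|\partial^\alpha\varphi(t)|&\le A|t|^{-|\alpha|}|\varphi(t)| &&\text{for } t\ne0,\ |\alpha|\le d+2.\label{eq:symbol}
\end{align}
\end{assumption}

This assumption is unchanged if the noise is rescaled, and it allows $\varepsilon_j=0$. It holds for
\[
\varphi(t)=(1+|\Sigma t|^{a})^{-\beta/a},\qquad 0<a\le2,\quad \beta>0,
\]
with $A$ depending on $d$, $a$, $\beta$ and the condition number of the matrix $\Sigma$. This family includes the multivariate Laplace law ($a=\beta=2$) and the density proportional to $e^{-|x|}$ ($a=2$, $\beta=d+1$). Up to a change of $A$, the class is stable under convolution, and its symmetric members are stable under finite mixtures.

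Put $\Phi(s)=|\varphi(se_1)|$. Then $|\varphi(t)|\asymp\Phi(|t|)$, and
\begin{equation}\label{eq:doubling}
(s/s')^{A}\,\Phi(s)\le\Phi(s')\le A\,\Phi(s)\qquad\text{for }0<s\le s'.
\end{equation}
The rates are expressed through two critical frequencies:
\begin{equation}\label{eq:critical}
S_*=\sup\big\{S\ge1:\ n\,\Phi(S)^2\ge S^d\big\},\qquad
T_*=\sup\Big\{T\ge2:\ n\int_T^{T^2}\Phi(s)^2\,ds\ge T^{d+3}\Big\}.
\end{equation}
If the set is empty, we put $S_*=1$ or $T_*=2$. We shall prove that the minimax rates are $S_*^{-1}$ for $\dH$ and $T_*^{-2}$ for $\dN$. Both depend on the noise, whereas our estimators depend only on the data and on $d,r,R,L,A$.

Section~\ref{S:edge} describes the filtered data. Sections~\ref{S:H} and~\ref{S:N} define the two estimators and bound their risks. Section~\ref{S:lower} gives the matching lower bounds and the explicit rates. Section~\ref{S:disc} discusses the assumptions, and Section~\ref{S:app} contains the proofs of the lemmas.

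\section{Locating an edge without inverting the noise}\label{S:edge}

Fix a real radial Schwartz function $\psi$ such that $\F[\psi]$ is nonnegative, equals one for $1\le|t|\le2$, and vanishes unless $1/2\le|t|\le4$. For $S\ge1$, let $\psi_S=S^d\psi(S\,\cdot)$ and
\[
\hat F_S(x)=\frac1n\sum_{j=1}^n\psi_S(x-Y_j).
\]
The mean of $\hat F_S$ is $F_S=f*k_S$, where $k_S$ is the unknown real kernel with $\F[k_S]=\varphi\,\F[\psi](\cdot/S)$. It has integral zero. Integrating by parts $d+2$ times in the inversion formula and using \eqref{eq:symbol}, we get
\begin{equation}\label{eq:kernel}
|k_S(x)|\lesssim\Phi(S)\,S^d\,(1+S|x|)^{-d-2}.
\end{equation}

\begin{proposition}\label{P:edge}
Under Assumptions~\ref{A:signal} and~\ref{A:noise}, there is a constant $M$ such that the following holds for all $S\ge1$.
\begin{enumerate}[(i)]
\item For all $x$, $\ |F_S(x)|\lesssim\Phi(S)\,(1+S\operatorname{dist}(x,G))^{-2}$.
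\item For all $x_0\in\partial G$, $\ \int_{B(x_0,M/S)}F_S^2\gtrsim\Phi(S)^2S^{-d}$.
\item Suppose that the noise is symmetric. Let $H$ be a half-space, and let $t$ be the signed distance from $x$ to $\partial H$, positive inside $H$. If $|t|\le1/(4S)$, then $(\one_H*k_S)(x)=\gamma t$ for some $\gamma\asymp S\Phi(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows by integrating \eqref{eq:kernel}.

For (ii), choose coordinates such that $x_0=0$ and $G\subseteq\{x_1\le0\}$. By convexity, $|G\cap B(0,1/S)|\ge c_0S^{-d}$ for a constant $c_0$. Fix a Schwartz function $\zeta_2\ge0$ on $\R^{d-1}$ that is at least one on the unit ball and whose Fourier transform is supported in the unit ball.

The real Schwartz functions on $\R$ with spectrum in $\{1<|s|<3/2\}$ are dense in $L^1(-\infty,0)$. Indeed, if a bounded function on the half-line annihilates all of them, its Fourier transform vanishes on an interval. This transform is the boundary value of a holomorphic function in a half-plane, so it is zero. We can therefore fix such a function $\zeta_1$ with
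\[
\int_{-\infty}^0|\zeta_1-\one_{[-1,0]}|\le \frac{c_0}{2L^2\|\zeta_2\|_1}.
\]
The product $\zeta=\zeta_1\otimes\zeta_2$ has spectrum in $\{1\le|t|\le2\}$, and $\int f(z)\zeta(Sz)\,dz\ge c_0S^{-d}/(2L)$.

Define $g$ by $\F[g]=\F[\zeta(S\,\cdot)]/\overline\varphi$. Then $\int F_S\,g=\int f(z)\zeta(Sz)\,dz$. As in \eqref{eq:kernel}, we have $|g(x)|\lesssim\Phi(S)^{-1}(1+S|x|)^{-d-2}$. By (i), the complement of $B(0,M/S)$ contributes $O(M^{-2}S^{-d})$ to $\int F_S\,g$. For $M$ large enough it follows that $\int_{B(0,M/S)}|F_S|\gtrsim\Phi(S)S^{-d}$, and the Cauchy--Schwarz inequality gives (ii).

For (iii), let $\nu$ be the outer unit normal of $H$. Here $\varphi$ is real and has no zeros, so it is positive. The marginal of $k_S$ in the direction $\nu$ is
\[
k^\nu(s)=\frac1\pi\int_0^\infty\cos(s\omega)\,\varphi(\omega\nu)\,\F[\psi](\omega\nu/S)\,d\omega .
\]
It is even and has integral zero, so $(\one_H*k_S)(x)=\int_0^tk^\nu$. For $|s|\le1/(4S)$, the cosine is at least $\cos1$ on the support of the integrand. Hence $k^\nu(s)\asymp S\Phi(S)$.
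\end{proof}

For a set $\tau$, write $\|g\|_\tau=(|\tau|^{-1}\int_\tau g^2)^{1/2}$. The squared signal-to-noise ratio at frequency $S$ is
\[
N_S=n\,\Phi(S)^2S^{-d}.
\]

\begin{lemma}\label{L:conc}
For each $\vartheta\in(0,1)$ there are $c_\vartheta,C_\vartheta>0$ such that, if $N_S\ge C_\vartheta$ and $\tau$ is a bounded Borel set with $|\tau|S^d\ge1$, then
\[
\PP\big[\|\hat F_S-F_S\|_\tau>\vartheta\,\Phi(S)\big]\le\exp\big(-c_\vartheta N_S\,(|\tau|S^d)^{1/2}\big).
\]
\end{lemma}

\section{Estimation in Hausdorff distance}\label{S:H}

Proposition~\ref{P:edge} suggests estimating $h_G(u)$ by the outermost place where $\hat F_S$ is large. Since $\Phi(S)$ is unknown, we maximize an exponentially weighted score and use no threshold. We also average $\hat F_S^2$ along segments whose length adapts to the local shape of the body. This removes the logarithm that a union bound over the whole boundary would cost.

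Put $C_0=12(1+\sqrt d)R/r$ and $M'=M+C_0+\sqrt d$, and let $\kappa$ and $\mu$ be large constants, fixed in the proof below. Let $\eta_j=2^{1-j}R$ and $P_0=B(0,R)$. Stage $j$ starts from $P=P_j$, $\eta=\eta_j$ and $S=\mu/\eta$.
\begin{enumerate}
\item For each $u$ in a finite $\eta/(8R)$-net of $\Sd$, let
\[
Q_u=\{x\in P+B(0,2\eta):\ \ip ux\ge h_P(u)-2\eta\}.
\]
Call a segment $I$ \emph{admissible} for $u$ if its endpoints lie in $Q_u\cap S^{-1}\mathbb Z^d$ and its length is at least $\operatorname{diam}(Q_u)/\mu$.
\item Put $\tau(I)=I+B(0,M'/S)$ and $m_u(I)=\min_{x\in I}\ip ux$. Let $\hat h(u)=m_u(\hat I)$, where $\hat I$ maximizes the score
\[
e^{\kappa\,m_u(I)/\eta}\,\|\hat F_S\|_{\tau(I)}
\]
among admissible segments.
\item Let $P_{j+1}=\{x\in B(0,R):\ \ip ux\le\hat h(u)+\eta/8\text{ for all $u$ in the net}\}$.
\end{enumerate}
We stop and return $\hat G=P_j$ as soon as $\eta_j<1/n$, or $P_{j+1}$ is undefined or empty, or $\dH(P_{j+1},P_j)>2\eta_j$. Late stages may see only noise, but the last rule prevents them from undoing the earlier ones.

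\begin{theorem}\label{T:H}
Under Assumptions~\ref{A:signal} and~\ref{A:noise},
\[
\PP\big[\dH(\hat G,G)>x/S_*\big]\le Ce^{-cx^d}\qquad\text{for all }x>0 .
\]
In particular, $\E[\dH(\hat G,G)]\lesssim S_*^{-1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:H}]
We first show that, at any stage,
\begin{equation}\label{eq:stage}
\PP\big[\dH(P_j,G)\le\eta_j\ \text{ but not }\ \dH(P_{j+1},G)\le\eta_{j+1}\big]\le Ce^{-cN_S}.
\end{equation}
Assume that $\dH(P,G)\le\eta$.

\emph{A good segment exists.} Let $x(u)$ be a point of $G$ that maximizes $\ip u\cdot$. Let $G(u,t)=\{x\in G:\ip ux\ge h_G(u)-t\}$ be the cap of depth $t$, and let $D(u,t)$ be its diameter. Contracting towards $x(u)$ shows that $D(u,t)/t$ is nonincreasing in $t$. Also, $D(u,\eta)\ge\min(\eta,2r)\ge r\eta/R$.

The set $Q_u$ contains $G(u,\eta)$ and a ball of radius $2\eta$, and it lies within distance $3\eta$ of $G(u,6\eta)$. Hence
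\begin{equation}\label{eq:diam}
\max\{\eta,D(u,\eta)\}\le\operatorname{diam}Q_u\le12(R/r)\,D(u,\eta).
\end{equation}
Take $\mu\ge\max(M',2R)$. Then
\[
D(u,C_0/S)\ge(C_0/\mu)\,D(u,\eta)\ge(1+\sqrt d)\operatorname{diam}(Q_u)/\mu .
\]
Round the endpoints of a diameter of $G(u,C_0/S)$ to the lattice. This shortens it by at most $\sqrt d/S\le\sqrt d\operatorname{diam}(Q_u)/\mu$, so the resulting segment $I_0$ is admissible. It satisfies $m_u(I_0)\ge h_G(u)-M'/S$, and each of its points is within $(C_0+\sqrt d)/S$ of $\partial G$. Thus $\tau(I_0)$ contains at least $c|\tau(I_0)|S^d$ disjoint balls of radius $M/S$ centered on $\partial G$. By Proposition~\ref{P:edge}(ii),
\[
\|F_S\|_{\tau(I_0)}\ge c'\,\Phi(S),
\]
where $c'$ does not depend on $\kappa$ or $\mu$.

\emph{Bad segments have a lower score.} Suppose that
\begin{equation}\label{eq:quiet}
\|\hat F_S-F_S\|_{\tau(I)}\le\vartheta\,\Phi(S)\quad\text{for all admissible }I,
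\end{equation}
where $\vartheta\le c'/2$. Divide all scores by $e^{\kappa h_G(u)/\eta}\Phi(S)$. The score of $I_0$ is at least $e^{-\kappa M'/\mu}c'/2$. By Proposition~\ref{P:edge}(i), a segment with $m_u(I)<h_G(u)-\eta/8$ has score at most $C'e^{-\kappa/8}$. If $m_u(I)>h_G(u)+\eta/8$, then $\tau(I)$ is at distance at least $(\mu/8-M')/S$ from $G$, while $m_u(I)\le h_G(u)+3\eta$. The score is then at most
\[
e^{3\kappa}\big(C'(\mu/8-M')^{-2}+\vartheta\big).
\]
Again $C'$ does not depend on $\kappa$ or $\mu$. Choose first $\kappa$ large, and then $\mu$ large and $\vartheta$ small, so that $I_0$ beats both kinds of segments. Then $|\hat h(u)-h_G(u)|\le\eta/8$ on the net. Consequently $P_{j+1}\supseteq G$. Since the support functions of $G$ and $P_{j+1}$ are $R$-Lipschitz, we also have $h_{P_{j+1}}\le h_G+\eta/2$ on $\Sd$. So $\dH(P_{j+1},G)\le\eta_{j+1}$.

\emph{There are few short segments.} It remains to bound the probability that \eqref{eq:quiet} fails. The \emph{type} of $u$ is the smallest $\ell\in\{1,2,4,\dots\}$ with $D(u,\eta)\le\ell\eta$.

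If $u$ has type $\ell$ and $|u'-u|<1/\ell$, then $x(u')\in G(u,\eta)$. Otherwise the segment from $x(u)$ to $x(u')$ would contain a point $z$ with
\[
\ip u{z-x(u)}=-\eta,\qquad \ip{u'}{z-x(u)}\ge0,\qquad |z-x(u)|\le\ell\eta,
\]
which forces $|u'-u|\ge1/\ell$. Hence the points $x(u)$ with $u$ of type $\ell$ lie in $O(\ell^{d-1})$ balls of radius $\ell\eta$.

By \eqref{eq:diam}, the segments that are admissible for such directions belong to a deterministic family of $O(\ell^{4d})$ lattice segments, each of length at least $\ell/(2S)$. If $N_S\ge C_\vartheta$, Lemma~\ref{L:conc} bounds the probability of failure by
\[
\sum_\ell C\ell^{4d}e^{-cN_S\sqrt\ell}\lesssim e^{-cN_S}.
\]
If $N_S<C_\vartheta$, then \eqref{eq:stage} is trivial. This proves \eqref{eq:stage}.

\emph{Conclusion.} We have $\dH(P_0,G)\le\eta_0$. Suppose that $\eta_j\ge1/n$ and that $\dH(P_i,G)\le\eta_i$ for all $i\le j$. Then the procedure reaches $P_j$, and
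\[
\dH(\hat G,G)\le\eta_j+2\sum_{i\ge j}\eta_i=5\eta_j .
\]
The loss never exceeds $2R$, so we may assume that $10\mu\le x\le2RS_*$. Choose $j$ with $5\eta_j\le x/S_*<10\eta_j$. A stage $i<j$ uses a frequency $S\le10\mu2^{i-j}S_*/x\le S_*$. By \eqref{eq:doubling} and \eqref{eq:critical}, it has $N_S\gtrsim(S_*/S)^d\gtrsim(2^{j-i}x)^d$. Summing \eqref{eq:stage} over $i<j$ completes the proof.
\end{proof}

\section{Estimation in Nikodym distance}\label{S:N}

The Hausdorff rate is dictated by corners. Most of the boundary of a convex body is much flatter: over a window of width $\delta$ it stays, on average, within $O(\delta^2)$ of a hyperplane. We find these hyperplanes by asking that the filtered data vanish on them in all frequency bands at once. The construction uses large constants $C_1,C_2$ and small constants $c_1,\delta_0$, which are fixed in the proof.

\paragraph{Pilot.} Compute $\hat G$ from one half of the sample. Move the origin to the center of a largest ball contained in $\hat G$, and let $\hat\rho$ be the radial function of $\hat G$. From now on, $\hat F_S$ is computed from the other half.

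\paragraph{Local fits.} Fix a width $\delta\le\delta_0$ and a point $u$ of a finite $\delta$-net of $\Sd$. A vector $q=(q_0,q')\in\R\times u^\perp$ describes the hyperplane formed by the points
\[
x_q(y)=\delta y+\ip q{\bar y}\,u,\qquad y\in u^\perp,\quad \bar y=(1,y).
\]
Define
\[
\hat V_S(q)=\int_{|y|\le1}\hat F_S(x_q(y))\,\bar y\,dy,\qquad h_i=2^{-i}C_1\delta,\qquad S_i=\frac1{20h_i}.
\]
Start from $q^{0}=(\hat\rho(u),0)$. As long as $h_i\ge\delta^2$, let $q^{i+1}$ minimize
\begin{equation}\label{eq:criterion}
\sum_{k=0}^{i}S_k^{-1}\,|\hat V_{S_k}(q)|^2
\end{equation}
over the points $q$ of a fixed cubic lattice of mesh $c_1h_i$ that satisfy $|q-q^i|\le2h_i$. Call the last iterate $\hat q$. For the directions $\theta\in\Sd$ whose nearest net point is $u$, put
\begin{equation}\label{eq:radial}
\hat\rho_\delta(\theta)=\frac{\hat q_0}{\ip{u-\hat q'/\delta}{\theta}},
\end{equation}
truncated to $[0,2R]$. This is the distance at which the ray through $\theta$ meets the fitted hyperplane.

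\paragraph{Choice of the width.} We use a rule in the spirit of Lepski's \cite{Lepski}, except that here the bias is known and the variance is not. Let $\delta_j=2^{-j}\delta_0$, and stop at the first $j$ such that
\[
\delta_j<1/n\qquad\text{or}\qquad\|\hat\rho_{\delta_{j+1}}-\hat\rho_{\delta_j}\|_{L^1(\Sd)}>4C_2\delta_j^2 .
\]
The estimator $\tilde G$ is the star-shaped set with radial function $\hat\rho_{\delta_j}$.

\medskip
For fixed $d$, the estimators $\hat G$ and $\tilde G$ compare only polynomially many integrals of the explicit functions $\hat F_S$. If a convex estimate is wanted, replacing $\tilde G$ by a nearest element of $\K$ at most doubles the loss.

\begin{theorem}\label{T:N}
Let Assumptions~\ref{A:signal} and~\ref{A:noise} hold. Suppose that $f$ is $L$-Lipschitz on $G$ and that the noise is symmetric. Then
\[
\E[\dN(\tilde G,G)]\lesssim T_*^{-2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:N}]
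The loss is bounded, so we may assume that $T_*$ is larger than any given constant. By \eqref{eq:doubling} and \eqref{eq:critical},
\begin{equation}\label{eq:Tstar}
n\ge n\,\Phi(T_*)^2\gtrsim T_*^{d+1}.
\end{equation}

\emph{The pilot.} To reach accuracy $1/T_*$, the procedure of Section~\ref{S:H} needs $O(\ln T_*)$ stages. All of them have $S\lesssim T_*$, and hence $N_S\gtrsim T_*$. By \eqref{eq:stage}, the event $\dH(\hat G,G)>1/T_*$ has probability $O(T_*^{-2})$. We condition on a first half of the sample for which this event does not occur.

Comparing support functions shows that $\hat G$ contains a ball of radius $3r/4$ and that, with the new origin,
\begin{equation}\label{eq:position}
B(0,r/2)\subseteq G\subseteq B(0,2R).
\end{equation}
The radial function $\rho$ of $G$ is therefore $O(1)$-Lipschitz, and $|\hat\rho-\rho|\lesssim1/T_*$.

Fix $\delta\in[1/T_*,\delta_0]$, a direction $\theta$ and its nearest net point $u$. Let $H$ be a supporting half-space of $G$ at $x_0=\rho(\theta)\theta$, with outer unit normal $\nu$. By \eqref{eq:position} we have $\ip\nu\theta\ge r/(4R)$, so $\ip\nu u\ge r/(8R)$ if $\delta_0$ is small. The hyperplane $\partial H$ is described by a vector $q^*$ with
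\[
q^*_0=\rho(\theta)\,\frac{\ip\nu\theta}{\ip\nu u}=\hat\rho(u)+O(\delta),\qquad |{q^*}'|\lesssim\delta .
\]
Choose $C_1\ge1$ so that $|q^0-q^*|\le h_0$. Then choose $\delta_0$ so small that $h_0\le1/20$.

\emph{The signal.} Extend $f|_G$ to an $L$-Lipschitz function $\bar f:\R^d\to[L^{-1},L]$. The next lemma says that $G$ may be replaced by $H$.

\begin{lemma}\label{L:bias}
Assume \eqref{eq:position}. There is a function $b\ge\delta^2$ on $\Sd$, depending only on $G$ and $\delta$, such that $\int_{\Sd}b\lesssim\delta^2$ and
\[
\big|F_S(x)-\bar f(x)\,(\one_H*k_S)(x)\big|\lesssim S\,\Phi(S)\,b(\theta)
\]
whenever $|x-x_0|\lesssim\delta$ and $1/S\lesssim\delta$.
\end{lemma}

Let $k\le i$ and $|q-q^*|\le3h_i$, and put $V_S=\E\hat V_S$. For $|y|\le1$, the point $x_q(y)$ is within $O(\delta)$ of $x_0$. Its signed distance to $\partial H$ is $\ip\nu u\ip{q^*-q}{\bar y}$, which is at most $5h_i\le1/(4S_k)$ in absolute value. By Lemma~\ref{L:bias} and Proposition~\ref{P:edge}(iii),
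\[
V_{S_k}(q)=\Big(\int_{|y|\le1}\gamma(y)\,\bar y\bar y^{\top}dy\Big)(q^*-q)+O\big(S_k\Phi(S_k)b(\theta)\big),\qquad \gamma(y)\asymp S_k\Phi(S_k).
\]
All eigenvalues of the matrix in this formula are of order $S_k\Phi(S_k)$. Therefore
\begin{equation}\label{eq:signal}
c\,|q-q^*|-C\,b(\theta)\ \le\ \frac{|V_{S_k}(q)|}{S_k\Phi(S_k)}\ \le\ C\big(|q-q^*|+b(\theta)\big).
\end{equation}

\emph{The fluctuations.} We normalize by putting
\[
s_k(q)=\Big(\frac{n\delta^{d-1}}{S_k}\Big)^{1/2}V_{S_k}(q),\qquad Z_k(q)=\Big(\frac{n\delta^{d-1}}{S_k}\Big)^{1/2}\big(\hat V_{S_k}(q)-V_{S_k}(q)\big).
\]
Let $s(q)$ and $Z(q)$ be the vectors obtained by concatenating these over $k\le i$. Minimizing \eqref{eq:criterion} is the same as minimizing $|s(q)+Z(q)|^2$.

The statistic $\hat V_S(q)$ is the empirical mean of the function $w_{S,q}(z)=\int_{|y|\le1}\psi_S(x_q(y)-z)\,\bar y\,dy$. The decay of $\psi$ gives
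\[
\|w_{S,q}\|_1\lesssim1,\qquad\|w_{S,q}\|_\infty\lesssim S\delta^{1-d},\qquad\text{and hence}\qquad\|w_{S,q}\|_2\lesssim(S\delta^{1-d})^{1/2}.
\]
Differentiating in $q$ shows that $w_{S,q}-w_{S,\tilde q}$ obeys the same bounds multiplied by $S|q-\tilde q|$.

The density of $Y_1$ is at most $L$. So the centered empirical mean of any function $w$ has $L^4(\PP)$ norm $O(\|w\|_2/\sqrt n+\|w\|_\infty/n)$. Moreover, $S_i\le\delta^{-2}\lesssim n\delta^{d-1}$ by \eqref{eq:Tstar}. It follows that
\begin{equation}\label{eq:moments}
\|Z_k(q)\|_{L^4}\lesssim1,\qquad\|Z_k(q)-Z_k(\tilde q)\|_{L^4}\lesssim S_k|q-\tilde q|,\qquad\|\ip{s(q)}{Z(q)}\|_{L^4}\lesssim|s(q)| .
\end{equation}
For the last bound we apply the estimate to $w=\sum_k(n\delta^{d-1}/S_k)^{1/2}\ip{s_k(q)}{w_{S_k,q}}$. The spectra of its terms have bounded overlap, so $\|w\|_2\lesssim\sqrt n\,|s(q)|$. Summing a geometric series gives $\|w\|_\infty\lesssim n|s(q)|$.

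For $q,\tilde q\in B(q^*,3h_i)$, the first two bounds in \eqref{eq:moments} yield
\begin{equation}\label{eq:cancel}
\big\||Z(q)|^2-|Z(\tilde q)|^2\big\|_{L^2}\lesssim\sum_{k\le i}S_kh_i\lesssim1 .
\end{equation}
Thus the pure noise terms cancel between nearby hyperplanes, however many bands are used. This is why the uninformative bands need not be identified.

\emph{One refinement.} Put
\[
\Gamma_i=n\,\delta^{d-1}h_i^2\sum_{k\le i}S_k\Phi(S_k)^2 .
\]
We have $S_0\le T_*$ and $S_i\le T_*^2$. By \eqref{eq:doubling},
\[
\frac{T_*^{d+3}}n\le\int_{T_*}^{T_*^2}\Phi^2\le\int_{S_0}^{S_i}\Phi^2+A^2T_*^2\,\Phi(S_i)^2\lesssim\frac{T_*^2}{S_i}\sum_{k\le i}S_k\Phi(S_k)^2 .
\]
Hence $\Gamma_i\gtrsim(\delta T_*)^{d-1}h_iT_*^2\ge h_iT_*^2$.

Consider a level $i$ with $c_1h_i\ge b(\theta)$, and let $q^\circ$ be a lattice point nearest to $q^*$. If $c_1$ is small enough, \eqref{eq:signal} shows that every $q$ with $h_i/2<|q-q^*|\le3h_i$ satisfies
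\[
|s(q)|^2-|s(q^\circ)|^2\gtrsim\Gamma_i,\qquad |s(q)|^2+|s(q^\circ)|^2\lesssim\Gamma_i .
\]
Expand the squares in $|s(q)+Z(q)|^2\le|s(q^\circ)+Z(q^\circ)|^2$. By Markov's inequality, \eqref{eq:moments} and \eqref{eq:cancel}, this inequality has probability $O(\Gamma_i^{-2})$.

If $|q^i-q^*|\le h_i$, the candidates at level $i$ include $q^\circ$, and they all lie among the $O(1)$ lattice points of $B(q^*,3h_i)$. Therefore
\begin{equation}\label{eq:level}
\PP\big[|q^i-q^*|\le h_i,\ |q^{i+1}-q^*|>h_{i+1}\big]\lesssim(h_iT_*^2)^{-2}.
\end{equation}

\emph{One width.} If $|q^i-q^*|\le h_i$, then $|\hat q-q^*|\le5h_i$, whatever happens at later levels. Apply this at the first level where either $c_1h_i<b(\theta)$ or the event in \eqref{eq:level} occurs. We obtain
\[
\E\big(|\hat q-q^*|-5b(\theta)/c_1\big)_+\lesssim\sum_{i:\,h_i\ge\delta^2}h_i\,(h_iT_*^2)^{-2}\lesssim\delta^{-2}T_*^{-4}.
\]
For $q'\in u^\perp$ we have $|\ip{q'}\theta|\le\delta|q'|$, and both $|\hat q'|$ and $|{q^*}'|$ are at most $4h_0\le1/5$. So the right-hand side of \eqref{eq:radial} is an $O(1)$-Lipschitz function of $\hat q$ in the relevant range. It equals $\rho(\theta)$ at $q^*$. Put $e(\delta)=\|\hat\rho_\delta-\rho\|_{L^1(\Sd)}$ and integrate over $\theta$. By Lemma~\ref{L:bias} there is a constant $C_2$ such that $\E(e(\delta)-C_2\delta^2)_+\lesssim\delta^{-2}T_*^{-4}$. Hence
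\[
\PP\big[e(\delta)>2C_2\delta^2\big]\lesssim(\delta T_*)^{-4}.
\]

\emph{Conclusion.} Let $J$ be the first index with $e(\delta_J)>2C_2\delta_J^2$ or $\delta_J<1/T_*$. The selected index is at least $J-1$, and each further step $j$ changes the estimate by at most $4C_2\delta_j^2$ in $L^1$. So $\dN(\tilde G,G)\lesssim\delta_J^2$; this is trivial if $J=0$. Finally,
\[
\E[\delta_J^2]\lesssim T_*^{-2}+\sum_{j:\,\delta_j\ge1/T_*}\delta_j^2\,(\delta_jT_*)^{-4}\lesssim T_*^{-2}.\qedhere
\]
\end{proof}

\section{Optimality of the rates}\label{S:lower}

We now show that no estimator does better, even if it knows the noise and knows that $f$ is uniform. In this section and in the proof of Lemma~\ref{L:hell}, constants may also depend on the law of the vector $\xi$ below, but not on $n$ or $\sigma$.

\begin{theorem}\label{T:lower}
Let $\xi$ be a random vector with $\PP[\xi=0]=0$ that satisfies Assumption~\ref{A:noise}. Suppose also that \eqref{eq:symbol} holds for every $\alpha$, with a constant depending on $\alpha$. Let the errors have the law of $\sigma\xi$, where $0\le\sigma\le1$, and let the $X_j$ be uniform on $G$. Then
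\[
\inf_{\check G}\sup_{G\in\K}\E[\dH(\check G,G)]\gtrsim S_*^{-1},\qquad
\inf_{\check G}\sup_{G\in\K}\E[\dN(\check G,G)]\gtrsim T_*^{-2},
\]
where the estimators $\check G$ may depend on $\sigma$ and on the law of $\xi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
We use the following standard fact \cite[Chapter~VI, \S4.4]{Stein}. If $|\partial^\alpha m(t)|\le C_\alpha|t|^{-|\alpha|}$ for all $\alpha$, then the inverse Fourier transform of $m$ is smooth away from the origin, and its derivatives of order $k$ are $O(|x|^{-d-k})$. So $\xi$ has a density $\phi$ with these properties.

If $\phi$ vanished near the origin, its Fourier transform would decay faster than any power, contrary to \eqref{eq:doubling}. Hence there is a point $z_*$ with $0<|z_*|\le r$ and $\phi(z_*)>0$. Choose coordinates $x=(x',x_d)$ in which $z_*$ is a positive multiple of $e_d$, and put $y_*=\frac32re_d$. Fix an integer $N\ge A$.

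\begin{lemma}\label{L:hell}
Let $K_+$ and $K_-$ be convex bodies between $B(0,r)$ and $B(0,2r)$, let $\Delta=\one_{K_+}-\one_{K_-}$, and let $0<w\le\delta\le1$. Suppose that $\Delta$ annihilates the polynomials of degree less than $N$. Suppose also that it vanishes outside the intersection of $B(y_*,r/2)$, a slab of thickness $w$, and a ball $B(z_0,\delta)$ with $z_0\in K_+\cap K_-$. Then the corresponding densities $p_\pm$ of $Y_1$ satisfy
\[
H^2(p_+,p_-)\lesssim w^2\delta^{d-1}\int_{1/\delta}^{2/w}\Phi(s)^2\,ds .
\]
\end{lemma}

As in \cite{GPVW,BKY}, we compare two opposite perturbations of a boundary, so that only odd powers of the perturbation matter. To cancel their moments exactly we use Prouhet's signs. Let $v_0\ne0$ be a smooth bump on $\R^{d-1}$, let $\mathsf T$ be a translation, and put
\[
v=\prod_{l=0}^{2N-1}\big(I-\mathsf T^{2^l}\big)v_0 .
\]
This is a sum of $4^N$ translates of $v_0$ with signs $\pm1$. Choose $v_0$ and $\mathsf T$ so that these translates have disjoint supports inside $\{0<|x'|<1/4\}$. For odd $k$ we then have $v^k=\prod_l(I-\mathsf T^{2^l})v_0^k$, so $v^k$ annihilates the polynomials of degree less than $2N$.

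Let $\tilde v$ be any translated, dilated and rescaled copy of $v$. If $g$ is a quadratic polynomial and $\deg P<N$, then
\begin{equation}\label{eq:prouhet}
\int\!\!\int_{g(x')-\tilde v(x')}^{g(x')+\tilde v(x')}P(x',x_d)\,dx_d\,dx'=0 .
\end{equation}
Indeed, the inner integral is a sum of odd powers of $\tilde v$ multiplied by polynomials of degree less than $2N$.

For a concave function $g$, write $K(g)=\{x\in B(0,2r):x_d\le g(x')\}$. Recall that $H^2(p_+,p_-)\le\min(1,C/n)$ implies that every test between the two $n$-samples has a sum of error probabilities bounded away from zero \cite[Chapter~2]{Tsybakov}.

\emph{Hausdorff distance.} We perturb a corner that is rounded at scale $\delta$. Let $g_0(x')=-(1+|x'|^2)/2$ for $|x'|\le1$, and $g_0(x')=-|x'|$ otherwise. For a small constant $c$, the functions $g_0\pm cv$ are concave. Let
\[
K_\pm=K\big(\tfrac32r+\delta\,(g_0\pm cv)(\cdot/\delta)\big),\qquad \delta=1/(CS_*),
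\]
with $C$ large. Both bodies contain $B(0,r)$, because $3/(2\sqrt2)>1$. Their upper boundaries are $O(1)$-Lipschitz graphs that differ by an amount of order $\delta$, so $\dH(K_+,K_-)\gtrsim\delta$. By \eqref{eq:prouhet}, Lemma~\ref{L:hell} applies with $w=\delta$. It gives $H^2\lesssim\delta^d\Phi(1/\delta)^2$, and the right-hand side is at most $\min(\delta^d,1/n)$ since $1/\delta>S_*$. Le Cam's two-point bound proves the first claim.

\emph{Nikodym distance.} Let $\delta=1/(CT_*)$ with $C$ large. Choose $m\asymp\delta^{1-d}$ points $x'_1,\dots,x'_m$ in $\{|x'|\le r/4\}$ at mutual distances at least $\delta$. For $\omega\in\{\pm1\}^m$, let $K_\omega=K(g_\omega)$, where
\[
g_\omega(x')=\frac32r-\frac{|x'|^2}{4r}+c\,\delta^2\sum_{j=1}^m\omega_j\,v\Big(\frac{x'-x'_j}\delta\Big).
\]
For small $c$, the function $g_\omega$ is concave and $K_\omega\supseteq B(0,r)$. Changing the sign of $\omega_j$ changes the body by a set of volume $\asymp\delta^{d+1}$, and these sets are disjoint for different $j$. Each of them lies in a slab of thickness $w=C'\delta^2$, where we take $C'\ge2$. By \eqref{eq:prouhet} and Lemma~\ref{L:hell}, two neighboring hypotheses satisfy
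\[
H^2\lesssim\delta^{d+3}\int_{1/\delta}^{1/\delta^2}\Phi^2\le\min(\delta^{d+1},1/n),
\]
since $1/\delta>T_*$. Assouad's lemma \cite[Chapter~2]{Tsybakov} gives a risk $\gtrsim m\delta^{d+1}\asymp\delta^2$.
\end{proof}

Solving \eqref{eq:critical} makes the rates explicit.

\begin{corollary}\label{C:rates}
Let $\xi$ be as in Theorem~\ref{T:lower}, with $|\E e^{i\ip t\xi}|\asymp(1+|t|)^{-\beta}$. Let the errors have the law of $\sigma\xi$, where $0\le\sigma\le1$, and let the $X_j$ be uniform on $G\in\K$. The minimax Hausdorff risk is of order
\[
n^{-\frac1d}+\big(\sigma^{2\beta}/n\big)^{\frac1{d+2\beta}}.
\]
If $\xi$ is symmetric, the minimax Nikodym risk is of order
\[
\begin{cases}
n^{-\frac2{d+1}}+\big(\sigma^{2\beta}/n\big)^{\frac2{d+1+4\beta}}&\text{if }\beta<1/2,\\[3pt]
(n\ln n)^{-\frac2{d+3}}&\text{if }\beta=1/2\text{ and }\sigma=1,\\[3pt]
n^{-\frac2{d+1}}+(\sigma/n)^{\frac2{d+3}}+\big(\sigma^{2\beta}/n\big)^{\frac2{d+2+2\beta}}&\text{if }\beta>1/2.
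\end{cases}
\]
The estimators $\hat G$ and $\tilde G$ attain these rates and use no information on the noise other than $A$.
\end{corollary}

\begin{proof}
Here $\Phi(s)\asymp(1+\sigma s)^{-\beta}$, which gives $S_*$. For $T\ge2$, the integral $\int_T^{T^2}\Phi^2$ has order
\[
\min(T^2,\sigma^{-2\beta}T^{2-4\beta}),\qquad \ln T,\qquad \min(T^2,\sigma^{-1},\sigma^{-2\beta}T^{1-2\beta})
\]
in the three cases respectively, which gives $T_*$. Now apply Theorems~\ref{T:H}, \ref{T:N} and~\ref{T:lower}.
\end{proof}

\section{Discussion}\label{S:disc}

\subsection{The role of symmetry}

Theorem~\ref{T:H} does not need symmetry, because \eqref{eq:symbol} already ties the noise to the origin. Theorem~\ref{T:N} does need it, since an unknown skewness can imitate a small translation of the body.

\begin{proposition}
Let $A$ be large enough. Consider all errors, symmetric or not, that satisfy Assumption~\ref{A:noise} and $1/2\le(1+|t|^2)|\varphi(t)|\le2$. Every estimator has Nikodym risk $\gtrsim n^{-1/5}$ for one of these laws and the uniform density on some $G\in\K$. For $d=2,3$, this is of larger order than $T_*^{-2}\asymp n^{-2/(d+6)}$.
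\end{proposition}

\begin{proof}
Let $\phi$ be the Laplace density, with $\F[\phi](t)=(1+|t|^2)^{-1}$. It is of order $|x|^{2-d}$ near the origin, or $\ln(1/|x|)$ if $d=2$, and $|\partial^\alpha\phi|\lesssim\phi$ for $|x|\ge1$ and $|\alpha|\le3$. In particular, its average over $B(x,s)$ is $O(\phi(x))$ for $s\le2$.

Let $\chi$ be a smooth even probability density supported in the unit ball. Put $S=n^{1/5}$ and $\chi_S=S^d\chi(S\,\cdot)$, and take a vector $a$ with $|a|=c/S$. If $c$ is small, then
\[
\tilde\phi=\phi+\phi*\big(\chi_S(\cdot-a)-\chi_S\big)
\]
is nonnegative, so it is a probability density. Its Fourier transform is $\F[\phi]$ multiplied by $1+(e^{i\ip at}-1)\F[\chi](t/S)$. Hence it belongs to the class considered.

Let $p$ be the density of $Y_1$ for the body $B(0,r)$ and the noise $\phi$. Let $\tilde p$ be that for the body $B(-a,r)$ and the noise $\tilde\phi$. Then
\[
\F[\tilde p-p](t)=(e^{-i\ip at}-1)\big(1-\F[\chi](t/S)\big)\,\F[p](t).
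\]
The multiplier is $O(\min(1,|t|/S)^3)$, and $|\F[p](t)|^2\lesssim(1+|t|)^{-d-5}$. So $\|\tilde p-p\|_2^2\lesssim S^{-5}$. On $B(0,r+3)$ we have $p\gtrsim1$. Outside this ball, Taylor's formula gives $|\tilde p-p|\lesssim S^{-3}p$. Therefore $\int(\tilde p-p)^2/p\lesssim1/n$. The two bodies are at Nikodym distance $\asymp1/S$, and Le Cam's bound concludes the proof.
\end{proof}

\subsection{Other noise distributions}

Assumption~\ref{A:noise} excludes errors that are uniform in a ball, errors with independent Laplace coordinates, and Gaussian errors. In particular, we make no claim about Gaussian noise of fixed variance. Our method does cover the Gaussian model of \cite{BKY} when the variance is small and unknown.

\begin{proposition}
Let the errors be $\mathcal N(0,\sigma^2I)$ with $\sigma\le n^{-1/(d+2)}$, and let the $X_j$ be uniform on $G\in\K$. The minimax Nikodym risk is of order $n^{-2/(d+1)}+(\sigma/n)^{2/(d+3)}$. It is attained by $\tilde G$, with constants that do not depend on $\sigma$.
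\end{proposition}

\begin{proof}
Redefine $\Phi(s)=(1+\sigma s)^{-1}$, and define $T_*$ by \eqref{eq:critical}. Then $T_*^{-2}$ has the stated order, and $T_*\lesssim1/\sigma$. We have $|\partial^\alpha\varphi(t)|\lesssim|t|^{-|\alpha|}\Phi(|t|)$ for all $t\neq0$ and $|\alpha|\le d+2$, and $\varphi(t)\asymp\Phi(|t|)$ for $|t|\le4/\sigma$. So \eqref{eq:kernel} and all upper estimates derived from it hold for every $S$, while the lower estimates of Proposition~\ref{P:edge} hold for $S\le1/\sigma$.

Run the proof of Theorem~\ref{T:N} for the widths $\delta\ge C/T_*$, with $C$ large. The lower estimates are used in two places. First, the pilot reaches accuracy $C/T_*$ using only frequencies $S\le1/\sigma$. Second, the left inequality in \eqref{eq:signal} holds for the bands $S_k\le1/\sigma$. These bands include $S_0$, and they carry a fixed fraction of $\sum_{k\le i}S_k\Phi(S_k)^2$, so the lower bound on $|s(q)|^2$ is unchanged. This gives the upper bound.

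For the lower bound, take $\phi_0=0$ in the proof of Lemma~\ref{L:hell}. Only the term $J$ remains, and its treatment uses nothing about $\Phi$ except \eqref{eq:Philower}. The lemma therefore holds with the present $\Phi$, and the construction in the proof of Theorem~\ref{T:lower} applies.
\end{proof}

\section{Appendix: proofs of the lemmas}\label{S:app}

\paragraph{Proof of Lemma~\ref{L:conc}.}
The norm $Z=\|\hat F_S-F_S\|_{L^2(\tau)}$ is the supremum of the centered empirical means of the functions $g*\psi_S$, over $g$ in the unit ball of $L^2(\tau)$. These functions are bounded by $\|\psi_S\|_2\lesssim S^{d/2}$. They have variance $O(1)$, because the density of $Y_1$ is at most $L$ and $\|g*\psi_S\|_2\le\|\psi\|_1$. The same bound on the density gives $\E Z^2\lesssim|\tau|S^d/n$.

Talagrand's inequality \cite{Bousquet} states that such a supremum, over functions bounded by $B$ and with variance at most $V$, is $O(\E Z+\sqrt{Vx/n}+Bx/n)$ with probability at least $1-e^{-x}$. Put $v=|\tau|S^d$. Since $\Phi\le1$, we get with this probability
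\[
\frac{\|\hat F_S-F_S\|_\tau}{\Phi(S)}\lesssim\frac1{\sqrt{N_S}}+\sqrt{\frac x{N_Sv}}+\frac x{N_S\sqrt v}.
\]
It remains to take $x=c\,\vartheta^2N_S\sqrt v$ with $c$ small.\qed

\paragraph{Proof of Lemma~\ref{L:bias}.}
Let $g$ be the gauge of $G$. It is convex, positively homogeneous and $(2/r)$-Lipschitz. Put
\[
\omega_s(x)=\sup_{|v|\le s}\big(g(x+v)+g(x-v)-2g(x)\big),\qquad b(\theta)=\delta^2+\sum_{j\ge0}8^{-j}\,\omega_{2^j\delta}(\theta).
\]
The second difference is convex and even in $v$. So $\omega_s(x)$ is at most the sum of the second differences with $v=\sqrt d\,se_l$, $l=1,\dots,d$. For a convex Lipschitz function on a line, the second difference with step $s$ has integral $s^2$ times the total increase of the derivative. Hence $\int_{B(0,2)}\omega_s\lesssim s^2$. By homogeneity, $\omega_s(\theta)\le\omega_{2s}(t\theta)$ for $1\le t\le2$. Therefore $\int_{\Sd}\omega_s\lesssim s^2$ for all $s>0$, and $\int_{\Sd}b\lesssim\delta^2$.

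By \eqref{eq:kernel},
\[
|F_S(x)-\bar f(x)(\one_G*k_S)(x)|\le L\int|z|\,|k_S(z)|\,dz\lesssim\Phi(S)/S\lesssim S\,\Phi(S)\,\delta^2 .
\]
It remains to bound the contribution of $H\setminus G$. Write $H=\{z:\ip az\le1\}$. Then $|a|\ge1/(2R)$, and $g\ge\ip a\cdot$ with equality at $x_0$. If $z\in H\setminus G$ and $|z-x_0|\le s$, then
\[
0\le1-\ip az\le g(z)-\ip az\le\omega_s(x_0)\le2R\,\omega_{2s/r}(\theta).
\]
Thus $(H\setminus G)\cap B(x,2^j/S)$ lies in a slab of thickness $O(\omega_{C2^j\delta}(\theta))$. Using \eqref{eq:kernel} on dyadic shells around $x$, we obtain
\[
\int_{H\setminus G}|k_S(x-z)|\,dz\lesssim\Phi(S)\,S^d\sum_{j\ge0}2^{-j(d+2)}\Big(\frac{2^j}S\Big)^{d-1}\omega_{C2^j\delta}(\theta)\lesssim S\,\Phi(S)\,b(\theta).
\]
This proves the lemma.\qed

\paragraph{Proof of Lemma~\ref{L:hell}.}
Denote the claimed bound by $B$. The two bodies have the same volume, and $\|\Delta\|_1=\|\Delta\|_2^2\lesssim w\delta^{d-1}$. Applying \eqref{eq:doubling} to $\xi$ gives
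\begin{equation}\label{eq:Philower}
\Phi(s)\gtrsim(1+\sigma s)^{-N}.
\end{equation}
If $\sigma<w$, then $H^2\lesssim\|\Delta\|_1\lesssim B$ by \eqref{eq:Philower}. From now on assume $\sigma\ge w$, and put $p=p_++p_-$.

\emph{Splitting the noise.} Let $y\in K_\pm\cap B(y_*,r/2)$. Contracting $B(0,r)$ towards $y$ with ratio $\sigma|z_*|/|y_*|$ shows that $K_\pm\supseteq B(y-\sigma z_*,\sigma|z_*|/3)$. Put $r_0=|z_*|/6$. It follows that
\[
p(x)\gtrsim\PP\big[|\xi-z_*|\le r_0\big]\gtrsim1
\]
whenever $x$ is within $\sigma r_0$ of a point where $\Delta\ne0$.

With a smooth cutoff, write $\phi=\phi_0+\phi_1$, where both terms are nonnegative, $\phi_0$ is supported in $B(0,r_0)$, and $\phi_1$ vanishes near the origin. A superscript $\sigma$ denotes the rescaling $\phi^\sigma=\sigma^{-d}\phi(\cdot/\sigma)$. We have $p\gtrsim1$ wherever $\Delta*\phi_0^\sigma\neq0$, and $p\lesssim1$ everywhere. Hence
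\[
H^2\lesssim\int\frac{(\Delta*\phi^\sigma)^2}p\lesssim\|\Delta*\phi^\sigma\|_2^2+J,\qquad\text{where}\quad J=\int\frac{(\Delta*\phi_1^\sigma)^2}p .
\]

\emph{The $L^2$ term.} We must bound $\int|\F[\Delta]|^2|\varphi|^2$. For $|t|\le1/\delta$, the vanishing moments give $|\F[\Delta](t)|\le\|\Delta\|_1(\delta|t|)^N$, while $|\varphi(t)|\lesssim(\delta|t|)^{-N}\Phi(1/\delta)$. This range contributes $O(w^2\delta^{d-2}\Phi(1/\delta)^2)$.

Plancherel's identity in the directions parallel to the slab gives $\int_{|t|\le2S}|\F[\Delta]|^2\lesssim w^2\delta^{d-1}S$. So a dyadic shell $S\le|t|\le2S$ with $1/\delta\le S\le1/w$ contributes $O(w^2\delta^{d-1}S\Phi(S)^2)$.

The range $|t|\ge1/w$ contributes $O(w\delta^{d-1}\Phi(1/w)^2)$. By \eqref{eq:doubling}, the total is $O(B)$.

\emph{An interpolation inequality.} In the term $J$ the density $p$ may be very small, and we use the positivity of $\phi_1$. Let $k=2N+d$. Let $U\subseteq B(z,1)$ be a convex set that contains $z$ and a ball of radius $c$. For a smooth function $g\ge0$, put $m=\int_Ug$ and $m'=\sup_U|\nabla^kg|$.

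Apply the equivalence of norms to the Taylor polynomial of $g$ at $z$, of degree $k-1$, on the set $z+s(U-z)$. This gives $s^j|\nabla^jg(z)|\lesssim s^{-d}m+s^km'$ for $0<s\le1$ and $j\le N$. Choose $s^{d+k}=m/(m+m')$; the case $m=0$ is trivial. Since $(d+j)/(d+k)\le1/2$, we get
\[
|\nabla^jg(z)|^2\lesssim m\,(m+m').
\]
We use this on the sets $K_\pm\cap B(z,\sigma)$, after rescaling by $\sigma$. Define
\[
m(x,z)=\int_{(K_+\cup K_-)\cap B(z,\sigma)}\phi_1^\sigma(x-y)\,dy,\qquad\Theta(y)=\int_{B(y,2)}\phi_1+\sup_{B(y,2)}|\nabla^k\phi_1| .
\]
Then $m(x,z)\lesssim p(x)$, and $\Theta$ is integrable. For $z\in K_+\cup K_-$, $|\tilde z-z|\le\sigma$ and $j\le N$, we obtain
\begin{equation}\label{eq:interp}
\sigma^{2j}\,|\nabla^j\phi_1^\sigma(x-z)|^2\lesssim\sigma^{-2d}\,m(x,z)\,\Theta\Big(\frac{x-\tilde z}\sigma\Big).
\end{equation}

\emph{The term $J$.} Suppose first that $w\le\sigma\le\delta$. A ball of radius $\sigma$ meets the slab in a set of volume $O(w\sigma^{d-1})$, so $\int|\Delta(z)|\,m(x,z)\,dz\lesssim w\sigma^{d-1}p(x)$. By \eqref{eq:interp} with $j=0$ and the Cauchy--Schwarz inequality,
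\[
(\Delta*\phi_1^\sigma)(x)^2\lesssim\frac w\sigma\,p(x)\int|\Delta(z)|\,\sigma^{-d}\,\Theta\Big(\frac{x-z}\sigma\Big)dz .
\]
Hence $J\lesssim w^2\delta^{d-1}/\sigma$. This is $O(B)$, by \eqref{eq:Philower} on the interval $[1/\sigma,2/\sigma]$.

Suppose now that $\sigma>\delta$. Expand $\phi_1^\sigma(x-\cdot)$ at $z_0$ with a remainder of order $N$. The polynomial part is annihilated by $\Delta$, and the segments that occur in the remainder stay inside $K_+$ or $K_-$. By \eqref{eq:interp} with $j=N$ and $\tilde z=z_0$,
\[
J\lesssim\|\Delta\|_1^2\,(\delta/\sigma)^{2N}\sigma^{-d}\lesssim w^2\delta^{d-2}(\delta/\sigma)^{2N}.
\]
This is $O(B)$, by \eqref{eq:Philower} on the interval $[1/\delta,2/\delta]$.\qed

\end{document}
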